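\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Hilbr}{\mathsf{Hilb}_r}
\newcommand{\Hsep}{\mathsf{Hilb}_r^{\le\aleph_0}}
\newcommand{\Ban}{\mathsf{Ban}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Emb}{Emb}
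\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Hilbert spaces admit no finitary higher or additive imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen and Trindade proved that a set-valued functor on Hilbert spaces and linear isometries which preserves directed colimits is essentially constant on the infinite-dimensional spaces.
We prove the same for functors into any category or $\infty$-category whose sequential colimits are stable under pullback, and into any additive category or $\infty$-category.
For separable spaces, it is enough that a single colimit be preserved.
We deduce that on Banach spaces and on bounded complete metric spaces, such functors are essentially constant on the Gurari\u{\i} spaces and the Urysohn spaces, respectively.
\end{abstract}

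\section{Introduction}

The structures of classical model theory are finitary: the union of a chain of groups, graphs or fields is a structure of the same kind.
The structures of analysis are not, since the union of a chain of Hilbert spaces or Banach spaces has to be completed.
To ask whether this difference survives every change of language, one treats a class of structures as an abstract category, and counts any set-valued functor preserving directed colimits as a finitary \defn{imaginary sort}.
Using a method of Henry \cite{Hen}, Lieberman, Rosick\'y and Vasey \cite{LRV} showed that no such functor on Hilbert spaces and injective linear contractions is faithful.
For the category $\Hilbr$ of Hilbert spaces and linear isometric embeddings, a much stronger conclusion was reached in \cite{CT}:

\begin{theorem}[Chen--Trindade]
\label{thm:ct}
If $U:\Hilbr\to\Set$ preserves directed colimits, then its restriction to the infinite-dimensional spaces is essentially constant.
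\end{theorem}

An imaginary need not be a set.
One may attach to a structure a groupoid, as with the generalized imaginaries of Hrushovski \cite{Hru}, or a homotopy type, a sheaf, a chain complex, or a topological group.
Some targets, such as locally finitely presentable categories, reduce to Theorem~\ref{thm:ct} by composing with set-valued functors.
Others, such as compact abelian groups, have no nonconstant finitary set-valued functors to compose with (Example~\ref{ex:compact}).
For yet others, such as Banach spaces and contractions, the conclusion is false.
We show that either of two formal properties of the target is enough to force it.
We work with $\infty$-categories, which include ordinary categories as a special case.

\begin{definition}
\label{def:admissible}
An $\infty$-category $\C$ is \defn{admissible} if at least one of the following holds.
\begin{enumerate}
\item[(a)]
$\C$ has pullbacks, and every sequential colimit that exists in $\C$ is \defn{universal}, i.e., stable under pullback.
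\item[(b)]
$\C$ \defn{has enough groups}: any two non-homotopic parallel morphisms remain non-homotopic after composition with some morphism into a group object.
\end{enumerate}
\end{definition}

Condition (a) holds whenever pullbacks and sequential colimits exist and commute, and in every locally cartesian closed $\infty$-category.
It thus covers all toposes and quasitoposes, all $\infty$-toposes, and all compactly generated $\infty$-categories.
Condition (b) covers all additive categories and $\infty$-categories, in particular all stable ones, with no exactness assumption.
It also covers compact Hausdorff spaces (use the circle) and affine schemes (use the additive group).
Neither condition asks for generators, points, or any form of Whitehead's theorem.
Our main result is

\begin{theorem}[Theorem~\ref{thm:main}]
\label{thm:intro}
Let $\C$ be admissible.
If $U:\Hilbr\to\C$ preserves directed colimits, then its restriction to the infinite-dimensional spaces is essentially constant.
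\end{theorem}

The hypothesis on $U$ can also be weakened.
For constancy on the separable infinite-dimensional spaces, $U$ need only preserve the one colimit $\ell^2=\colim_n\F^n$, where $\F$ is the scalar field; and in case (a), only the image of this colimit need be universal (Theorem~\ref{thm:separable}).
On all infinite-dimensional spaces, a functor preserving only sequential colimits factors through the dimension (Theorem~\ref{thm:main}).
In the other direction, Theorem~\ref{thm:intro} fails if pullbacks are replaced by products in (a), or groups by commutative monoids in (b) (Example~\ref{ex:sharp}).

The proof in \cite{CT} assigns a minimal support to each element of $UA$, and then counts supports in a space of large singular dimension.
In our setting there are no elements to count.
We keep the geometric fact behind the intersection of supports (Lemma~\ref{lem:chain}), and apply it to two dense chains of subspaces of $\ell^2$ that meet only in $0$.
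For ordinary categories satisfying (a), this finishes the argument at once (Remark~\ref{rmk:ordinary}).
In general, it produces homotopies at each stage of the chains, and the difficulty is to make them compatible.
This takes a lifting property for paths in a tower of graphs (Proposition~\ref{prop:paths}) and, in case (a), a commutator argument showing that a homotopy is supported wherever its endpoints are (Proposition~\ref{prop:support}).

In Section~\ref{sec:other} we draw consequences for other categories.
The last paragraph of \cite{CT} asks whether Theorem~\ref{thm:ct} has an analogue for Banach spaces or complete metric spaces, for instance on the non-locally compact ones.
That class is too large (Example~\ref{ex:literal}), but there is an analogue:

\begin{theorem}[Theorem~\ref{thm:generic}]
Let $\C$ be admissible.
A directed-colimit-preserving functor to $\C$ from Banach spaces and linear isometric embeddings is essentially constant on the Gurari\u{\i} spaces.
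The same holds for complete metric spaces of diameter $\le1$ and the Urysohn spaces among them.
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:cstar}]
A functor from $C^*$-algebras to an admissible $\infty$-category which preserves sequential colimits is homotopy invariant.
\end{corollary}

\section{Preliminaries}
\label{sec:prelim}

Our reference for $\infty$-categories is \cite{Lur}.
We write $\Map(S,T)$ for a mapping space and $\simeq$ for homotopy of morphisms, which in an ordinary category is equality.
Paths are concatenated from left to right, and homotopies between paths fix the endpoints.
For a functor $U$, we suppress the canonical identifications $Ug\circ Uf\simeq U(gf)$.
A functor is \defn{essentially constant} if it is naturally equivalent to a constant one.
By a \defn{group object} we mean an object $T$ such that $\Map(-,T)$ lifts to a functor into group objects in spaces.

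We use the usual description of the limit of a tower of spaces $T_0\leftarrow T_1\leftarrow\dotsb$, which underlies the Milnor exact sequence \cite[IX.3]{BK}.
A point of $\lim_nT_n$ is given by points $x_n\in T_n$ together with gluing paths from $x_n$ to the image of $x_{n+1}$.
Given two such points $x,y$, any family of paths from $x_n$ to $y_n$ which is compatible up to homotopy with the gluing paths is induced by a path from $x$ to $y$.

A colimit $S=\colim_nW_n$ is universal if $S'=\colim_n(S'\times_SW_n)$ for every $S'\to S$.
If this holds and also $S=\colim_nV_n$, then
\begin{equation}
\label{eq:diagonal}
S=\colim_n\,(W_n\times_SV_n),
\end{equation}
because the diagonal is cofinal in $\N\times\N$.

The scalar field $\F$ is $\mathbb R$ or $\mathbb C$, and $e_0,e_1,\dotsc$ is the standard basis of $\ell^2$.
An \defn{embedding} of Hilbert spaces is a linear isometry, and $\Emb(A,B)$ is the set of embeddings $A\to B$.
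An embedding is \defn{thin} if its range has infinite codimension.
Superscripts, as in $\Hsep$ and $\Hilbr^{\ge\kappa}$, indicate full subcategories defined by dimension.
A \defn{dense chain} is an increasing sequence of closed subspaces with dense union.
We call $\ell^2=\colim_n\F^n$ the \defn{standard colimit}.

\begin{lemma}
\label{lem:one}
Let $U:\Hsep\to\C$ preserve the standard colimit, and let $(E_n)$ be a dense chain in a separable space $H$.
Then $UH=\colim_nUE_n$.
If $\C$ has pullbacks and the image of the standard colimit is universal, then so is this colimit.
\end{lemma}
\begin{proof}
If all $E_n$ are finite-dimensional, then either the chain is eventually constant, or a suitable orthonormal basis identifies it with a cofinal reindexing of $(\F^n)$.
In general, fix a dense sequence in each $E_n$, and let $E_{n,m}$ be spanned by the first $m$ terms of the sequences for $E_0,\dotsc,E_n$.
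By the first case,
\[
\colim_nUE_n=\colim_n\colim_mUE_{n,m}=\colim_nUE_{n,n}=UH.
\]
Under the universality assumption, the same computation is valid after pullback along any $S\to UH$.
\end{proof}

\begin{lemma}
\label{lem:zigzag}
Let $\mathsf H\subseteq\Hilbr$ consist of the spaces whose dimension lies in some class of infinite cardinals, and let $U$ be a functor from $\mathsf H$ to any $\infty$-category.
\begin{enumerate}
\item[(i)]
If $U$ inverts all embeddings between spaces of equal dimension, then it is naturally equivalent to $A\mapsto U(\ell^2(\dim A))$.
\item[(ii)]
If $U$ inverts all embeddings, then it is essentially constant.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply $U$ to the natural transformations $A\to A\oplus\ell^2(\dim A)\leftarrow\ell^2(\dim A)$, where an embedding $A\to B$ acts on the second summand by the inclusion $\ell^2(\dim A)\subseteq\ell^2(\dim B)$.
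For (ii), use $A\to A\oplus A_0\leftarrow A_0$ for a fixed $A_0\in\mathsf H$.
\end{proof}

\section{Hilbert spaces and linear isometries}

Throughout this section, $H$ and $K$ are separable infinite-dimensional Hilbert spaces.

\subsection{Two chains in general position}

The following is a version of the argument by which supports are shown to intersect in \cite[\S3.1]{CT}, after \cite{Hen,LRV}.
We need to allow one of the two subspaces to be infinite-dimensional.

\begin{lemma}
\label{lem:chain}
Let $X,Y\subseteq H$ be closed subspaces with $X$ finite-dimensional.
Any two thin embeddings $H\to K$ that agree on $X\cap Y$ are joined by a finite sequence of thin embeddings in which consecutive terms agree on $X$ or on $Y$.
\end{lemma}
\begin{proof}
Passing to the orthogonal complements of $X\cap Y$ and of its image, we may assume that $X\cap Y=0$.
Call two thin embeddings equivalent if they are joined by such a sequence.
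The class of $h$ depends only on $h|X$, and every embedding $X\to K$ has a thin extension to $H$.
So we have an equivalence relation on $\Emb(X,K)$, and must show that it has one class.
Given two embeddings of $X$, there is a third whose range is orthogonal to both.
It therefore suffices to treat $f,g:X\to K$ with orthogonal ranges.

Put $f_t:=(\cos t)f+(\sin t)g$, so that $f_s^*f_t=\cos(s-t)\,\id_X$.
Let $p:Y\to X$ be the orthogonal projection.
Its adjoint is the orthogonal projection $X\to Y$, which has norm $<1$ because $X\cap Y=0$ and the unit sphere of $X$ is compact.
Choose $N\ge1$ such that $\delta:=\pi/(4N)$ satisfies $\cos\delta\ge\|p\|$, and a thin embedding $w:Y\to K$ with range orthogonal to $f(X)+g(X)$.
Define
\[
k_t:=\frac{f_t\,p}{\cos\delta}+w\Bigl(\id_Y-\frac{p^*p}{\cos^2\delta}\Bigr)^{1/2}:Y\to K.
\]
Then $k_t^*k_t=\id_Y$ and $f_{t\pm\delta}^*k_t=p$.
Hence the two maps $x+y\mapsto f_{t\pm\delta}(x)+k_t(y)$ are embeddings $X+Y\to K$, and they agree on $Y$.
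Their ranges lie in $f(X)+g(X)+w(Y)$, so they have thin extensions to $H$.
Thus $f_{t-\delta}$ and $f_{t+\delta}$ are equivalent.
Taking $t=\delta,3\delta,\dotsc,(2N-1)\delta$ connects $f_0=f$ to $f_{\pi/2}=g$.
\end{proof}

Fix from now on dense chains $(X_n)$ and $(Y_n)$ of finite-dimensional subspaces of $H$ with $X_n\cap Y_n=0$ for all $n$, and put $Z_n:=X_n+Y_n$.
For example, in $L^2[0,1]$, let $X_n$ consist of the polynomials of degree $<n$, and let $Y_n$ be spanned by $\sin(\pi t),\dotsc,\sin(n\pi t)$.

\begin{remark}
\label{rmk:ordinary}
Suppose that $\C$ is an ordinary category with pullbacks, and that $U:\Hsep\to\C$ takes the standard colimit to a universal colimit.
By Lemma~\ref{lem:one} and \eqref{eq:diagonal}, $UH$ is the colimit of the objects $P_n:=UX_n\times_{UH}UY_n$.
For $h:H\to K$, the restriction of $Uh$ to $P_n$ depends only on $h|X_n$, and also only on $h|Y_n$.
By Lemma~\ref{lem:chain}, it does not depend on $h$.
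Hence $Uh$ does not depend on $h$.
For $\C=\Set$, this proves the separable case of Theorem~\ref{thm:ct} without cardinal arithmetic.
\end{remark}

To go further, we must choose the sequences in Lemma~\ref{lem:chain} compatibly as $n$ varies.
For finite-dimensional $X,Y\subseteq H$ with $X\cap Y=0$, let $Q(X,Y)$ be the bipartite graph with vertex set $\Emb(X,K)\sqcup\Emb(Y,K)$ and edge set $\Emb(X+Y,K)$, where the endpoints of an edge are its two restrictions.
An edge is determined by its endpoints.
Put $Q_n:=Q(X_n,Y_n)$; restriction gives graph maps $Q_{n+1}\to Q_n$.

\begin{proposition}
\label{prop:paths}
For any embeddings $f,g:H\to K$, there are paths $\gamma_n$ in $Q_n$ from $f|X_n$ to $g|X_n$ such that the image of $\gamma_{n+1}$ in $Q_n$ is homotopic to $\gamma_n$ for every $n$.
\end{proposition}
\begin{proof}
Every vertex and edge of $Q(X,Y)$ extends to a thin embedding of $H$, so $Q(X,Y)$ is connected by Lemma~\ref{lem:chain}.
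It suffices to show that $Q_{n+1}\to Q_n$ is surjective on fundamental groups.
Indeed, given $\gamma_n$, we can then take any path in $Q_{n+1}$ with the right endpoints and correct it by a loop.

Enlarging one subspace at a time and using symmetry, we need only consider $Q(X,Y')\to Q(X,Y)$, where $Y\subseteq Y'$ and $X\cap Y'=0$.
This map is the identity on the vertices in $\Emb(X,K)$.
So it is enough to lift, up to homotopy, each path of length two between such vertices.
Such a path consists of two edges $h,h'$ that agree on $Y$.
Extend them to thin embeddings of $H$.
Since $(X+Y)\cap Y'=Y$, Lemma~\ref{lem:chain} gives $h=h_0,\dotsc,h_m=h'$ in which consecutive terms agree on $X+Y$ or on $Y'$.
The edges $h_i|(X+Y')$ form a connected subgraph of $Q(X,Y')$; choose a path in it from $h|X$ to $h'|X$.
All the $h_i$ agree on $Y$, so the image of this path lies in the star of the vertex $h|Y$.
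That star is a tree and contains the given path, so the two are homotopic.
\end{proof}

\subsection{Supports of homotopies}

This subsection is needed only for case (a) of Definition~\ref{def:admissible}.
We assume that $\C$ has pullbacks.
For a path $q$ in $\Map(S,UH)$ and an embedding $h:H\to K$, write $h_*q$ for its image in $\Map(S,UK)$.

\begin{proposition}
\label{prop:support}
Suppose that $U:\Hsep\to\C$ takes the standard colimit to a universal colimit.
Let $Z\subseteq H$ be finite-dimensional, let $z_0,z_1:S\to UZ$, and let $q$ be a path from the image of $z_0$ to that of $z_1$ in $\Map(S,UH)$.
If $h,h':H\to K$ are thin embeddings that agree on $Z$, then $h_*q$ and $h'_*q$ are homotopic.
\end{proposition}

Universality lets us approximate maps into $UH$ by maps into the $UE$ for finite-dimensional $E$, but gives no such approximation of paths.
We get around this with two lemmas on towers of groups.

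Call a tower of groups $G_0\leftarrow G_1\leftarrow\dotsb$ \defn{acyclic} if, for all $\phi_n\in G_n$, the system
\begin{equation}
\label{eq:system}
\psi_n=\phi_n\psi_{n+1}\qquad(n\in\N)
\end{equation}
has a unique solution with $\psi_n\in G_n$.
(Transition maps are omitted from the notation.
The condition says that $\lim$ and $\lim^1$ vanish.)
The kernel of a map of acyclic towers is acyclic, by uniqueness in the target.
In a levelwise quotient of an acyclic tower, \eqref{eq:system} always has at least one solution.

Fix a morphism $t:S\to T$ in $\C$.
For an object $W$ over $S$, put
\[
M(W):=\pi_1(\Map(W,T),\,t|W).
\]
This is a contravariant functor from $\C_{/S}$ to groups.
We think of its elements as group-valued functions on $W$.
Thus those pulled back from $M(S)$ are called \defn{constant}; for a section $w:S\to W$, we write $\phi(w)\in M(S)$ for the pullback of $\phi\in M(W)$; and
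\[
M(W,w):=\{\phi\in M(W)\mid\phi(w)=1\}.
\]
We use the same letter for a section and for its images under maps over $S$.

\begin{lemma}
\label{lem:acyclic}
If $S=\colim_nW_n$ and $w$ is a section of $W_0$, then the tower $M(W_n,w)$ is acyclic.
\end{lemma}
\begin{proof}
We have $\Map(S,T)=\lim_n\Map(W_n,T)$.
Given $\phi_n\in M(W_n,w)$, the points $t|W_n$ with gluing paths $\phi_n$ define a morphism $t':S\to T$.
Composing $t'|W_0\simeq t|W_0$ with $w$ shows that $t'\simeq t$.
A path from $t'$ to $t$ restricts to loops $\psi_n\in M(W_n)$ satisfying \eqref{eq:system}.
The value $\psi_n(w)$ is independent of $n$, and multiplying on the right by its inverse gives a solution in $M(W_n,w)$.

If $\psi_n$ and $\psi'_n$ are two such solutions, then the loops $\psi_n^{-1}\psi'_n$ are compatible, so they come from one element of $M(S)$.
Evaluating at $w$ shows that this element is $1$.
\end{proof}

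The next proof uses the familiar fact that a commutator factors through a smash product, as in the construction of the Samelson product.

\begin{lemma}
\label{lem:normal}
Let $(W_n)\to(V_n)$ be a map of sequences over $S$, both with colimit $S$, the first colimit being universal.
Let $w_0,w_1$ be sections of $W_0$ that become homotopic as sections of $V_0$.
Then there is a tower of normal subgroups $I_n\subseteq M(W_n)$ such that
\begin{enumerate}
\item[(i)] $I_n\subseteq M(W_n,w_0)\cap M(W_n,w_1)$;
\item[(ii)] $I_n$ contains the image of $M(V_n,w_0)$;
\item[(iii)] $\lim_nM(W_n,w_0)/I_n$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J_n$ be the kernel of the restriction map
\begin{align*}
M(W_n\times_SW_n,(w_1,w_0))&\longrightarrow M(W_n,w_0)\times M(W_n,w_1),\\
\theta&\longmapsto(\theta(w_1,-),\theta(-,w_0)).
\end{align*}
It is normal in $M(W_n\times_SW_n)$, and the tower $(J_n)$ is acyclic by \eqref{eq:diagonal} and Lemma~\ref{lem:acyclic}.
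Let $R_n\subseteq M(W_n)$ be the image of $J_n$ under restriction to the diagonal.
This restriction is a split surjection $M(W_n\times_SW_n)\to M(W_n)$, so $R_n$ is normal.
The elements of $R_n$ take the value $1$ at both $w_0$ and $w_1$.
If $\alpha\in M(W_n,w_1)$ and $\beta\in M(W_n,w_0)$, then the commutator of $\mathrm{pr}_1^*\alpha$ and $\mathrm{pr}_2^*\beta$ lies in $J_n$.
Hence $\alpha$ and $\beta$ commute modulo $R_n$.

Let $L_n\subseteq M(W_n,w_0)$ be the image of $M(V_n,w_0)$, and put $I_n:=R_nL_n$.
Then (ii) is clear, and (i) holds because $w_0$ and $w_1$ are homotopic in $V_n$.
Every element of $M(W_n)$ is the product of a constant and an element of $M(W_n,w_1)$.
Constants normalize $L_n$, since they extend to $V_n$, while elements of $M(W_n,w_1)$ centralize $L_n$ modulo $R_n$.
So $I_n$ is normal.

For (iii), let $\lambda_n\in M(W_n,w_0)$ represent an element of the limit, so that $\lambda_n=r_nc_n\lambda_{n+1}$ with $r_n\in R_n$ and $c_n\in L_n$.
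The towers $(L_n)$ and $(R_n)$ are quotients of acyclic towers.
We can therefore find first $d_n\in L_n$, and then $s_n\in R_n$, with
\[
d_n=c_nd_{n+1},\qquad s_n=(d_n^{-1}r_nd_n)s_{n+1}.
\]
Then $d_ns_n=r_nc_n\,d_{n+1}s_{n+1}$.
By uniqueness of solutions in the tower $M(W_n,w_0)$, we get $\lambda_n=d_ns_n\in I_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Regard $H$ as a subspace of $H':=H\oplus\ell^2$.
Define finite-dimensional subspaces $Z=E_0\subseteq E_1\subseteq\dotsb$ of $H'$ by adjoining to $E_n$ one vector outside $H+E_n$.
Since $H+E_n$ is a proper closed subspace, it is nowhere dense, so these vectors can be chosen to form a dense subset of $H'$.
Then $(E_n)$ and $(H+E_n)$ are dense chains, and
\begin{equation}
\label{eq:meet}
E_{n+1}\cap(H+E_n)=E_n.
\end{equation}

For a closed subspace $Z\subseteq E\subseteq H'$, let $W(E):=S\times_{UH'}UE$, where $S$ maps to $UH'$ via $z_0$.
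A section of $W(E)$ is a map $S\to UE$ together with a path to it from $z_0$ in $\Map(S,UH')$.
Put $W_n:=W(E_n)$ and $V_n:=W(H+E_n)$.
By Lemma~\ref{lem:one}, both sequences have universal colimit $S$.
The object $W_0=W(Z)$ has the sections $w_0:=(z_0,\text{constant path})$ and $w_1:=(z_1,q)$.
They become homotopic in $V_0=W(H)$, because $q$ is a path in $\Map(S,UH)$.
Define $M$ using $t:=U(h|Z)\circ z_0:S\to UK$, and take $I_n$ from Lemma~\ref{lem:normal}.

Let $\tau$ be the tautological path in $\Map(W(E),UH')$, from the composite through $S$ to the composite through $UE$.
If $k,k':H'\to K$ are thin embeddings that extend $h|Z$ and agree on $E$, then $k_*\tau$ and $k'_*\tau$ have the same endpoints, and we obtain a loop
\[
\sigma_E(k,k'):=(k_*\tau)(k'_*\tau)^{-1}\in M(W(E),w_0).
\]
These loops are compatible with shrinking $E$, and $\sigma_E(k,k')\sigma_E(k',k'')=\sigma_E(k,k'')$.
Let $\Lambda_n\subseteq M(W_n,w_0)/I_n$ be the subgroup generated by all the $\sigma_{E_n}(k,k')$.

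We claim that $\Lambda_{n+1}\to\Lambda_n$ is surjective.
Given a generator $\sigma_{E_n}(k,k')$, Lemma~\ref{lem:chain} and \eqref{eq:meet} give thin embeddings $k=k_0,\dotsc,k_m=k'$ in which consecutive terms agree on $E_{n+1}$ or on $H+E_n$.
They all agree on $E_n$, and the generator is the product of the $\sigma_{E_n}(k_i,k_{i+1})$.
A factor of the first kind comes from $\Lambda_{n+1}$.
A factor of the second kind comes from $M(V_n,w_0)$, and so lies in $I_n$.
This proves the claim.

By Lemma~\ref{lem:normal}(iii), $\lim_n\Lambda_n$ is trivial, so $\Lambda_0$ is trivial by the claim.
Extend $h,h'$ to thin embeddings $k,k':H'\to K$.
Then $\sigma_Z(k,k')\in I_0$, so its value at $w_1$ is $1$.
That value is $(h_*q)(h'_*q)^{-1}$.
\end{proof}

\subsection{$U$ is essentially constant}

\begin{theorem}
\label{thm:separable}
Let $U:\Hsep\to\C$ preserve the standard colimit.
Suppose that either
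\begin{enumerate}
\item[(a)] $\C$ has pullbacks and the colimit $U\ell^2=\colim_nU\F^n$ is universal; or
\item[(b)] $\C$ has enough groups.
\end{enumerate}
Then $U$ is essentially constant on the infinite-dimensional spaces.
\end{theorem}
\begin{proof}
We show that $Uf\simeq Ug$ for all embeddings $f,g:H\to K$.
Taking $g$ to be an isomorphism then shows that every $Uf$ is an equivalence, and Lemma~\ref{lem:zigzag}(ii) applies.
Let $\gamma_n$ be the paths given by Proposition~\ref{prop:paths}.

(a)
Let $P_n:=UX_n\times_{UH}UY_n$, with projections $p_n,p'_n$ and tautological path $q_n$ in $\Map(P_n,UH)$.
By Lemma~\ref{lem:one} and \eqref{eq:diagonal}, $UH=\colim_nP_n$.
Define a functor from the fundamental groupoid of $Q_n$ to that of $\Map(P_n,UK)$ as follows.
A vertex $a:X_n\to K$ goes to $Ua\circ p_n$, and a vertex $b:Y_n\to K$ to $Ub\circ p'_n$.
An edge $Z_n\to K$ goes to $h_*q_n$, where $h$ is any thin extension of it to $H$.
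By Proposition~\ref{prop:support}, applied with $S=P_n$ and $Z=Z_n$, this does not depend on the choice of $h$.

A thin extension of an edge of $Q_{n+1}$ also extends its restriction to $Z_n$.
So these functors commute with restriction from $n+1$ to $n$.
The $\gamma_n$ therefore give paths from $Uf|P_n$ to $Ug|P_n$ which are compatible up to homotopy.
These are induced by a path from $Uf$ to $Ug$ in $\lim_n\Map(P_n,UK)=\Map(UH,UK)$.

(b)
Let $\xi:UK\to T$ be a morphism into a group object.
It suffices to show that $\xi\circ Uf\simeq\xi\circ Ug$.
Put $F(E):=\Map(UE,T)$, and let $\Fr(E)$ be the free group on the set $\Emb(E,K)$.
The free group object in spaces on a set is the ordinary free group, since a wedge of circles is aspherical.
Hence the natural map $\Emb(E,K)\to F(E)$, $h\mapsto\xi\circ Uh$, extends to a natural homomorphism $\Fr\to F$.

If $\gamma_n$ traverses the edges $h_1,\dotsc,h_{2m}$, put
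\[
\omega_n:=h_1h_2^{-1}h_3h_4^{-1}\dotsm h_{2m-1}h_{2m}^{-1}\in\Fr(Z_n).
\]
This word depends only on the homotopy class of $\gamma_n$, so $\omega:=(\omega_n)$ is an element of $\lim_n\Fr(Z_n)$.
Since $h_{2i-1}$ and $h_{2i}$ agree on $Y_n$, while $h_{2i}$ and $h_{2i+1}$ agree on $X_n$,
\[
\omega_n|Y_n=1,\qquad\omega_n|X_n=(f|X_n)(g|X_n)^{-1}.
\]
By Lemma~\ref{lem:one}, restriction identifies $F(H)$ with each of $\lim_nF(Z_n)$, $\lim_nF(Y_n)$ and $\lim_nF(X_n)$.
The image of $\omega$ in $\pi_0F(H)$ is therefore equal both to $1$ and to $[\xi\circ Uf]\,[\xi\circ Ug]^{-1}$.
\end{proof}

We pass to arbitrary dimensions by tensoring, as in \cite[\S4.2]{CT}.

\begin{theorem}
\label{thm:main}
Let $\C$ be admissible, let $\kappa$ be an infinite cardinal, and let $U:\Hilbr^{\ge\kappa}\to\C$.
\begin{enumerate}
\item[(i)]
$U$ preserves sequential colimits if and only if it is naturally equivalent to $U'\circ\dim$, where $U'$ is a functor on the ordered class of cardinals $\ge\kappa$ which preserves sequential colimits.
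\item[(ii)]
$U$ preserves directed colimits if and only if it is essentially constant.
\end{enumerate}
\end{theorem}
\begin{proof}
The dimension of a sequential colimit is the supremum of the dimensions, and directed posets are weakly contractible.
This gives both ``if'' directions.

Suppose that $U$ preserves sequential colimits, and let $A$ have dimension $\lambda\ge\kappa$.
By Theorem~\ref{thm:separable}, the functor $E\mapsto U(A\otimes(\F\oplus E))$ inverts the unilateral shift on $\ell^2$.
So $U$ inverts one embedding of a $\lambda$-dimensional space with $\lambda$-dimensional orthogonal complement.
All such embeddings are isomorphic, so it inverts all of them.
If $f:A\to B$ is any embedding with $\dim B=\lambda$, and $j:B\to B\oplus B$ is the first inclusion, then $j$ and $jf$ are both of this kind.
Hence $U$ inverts $f$.
Now (i) follows from Lemma~\ref{lem:zigzag}(i), with $U'(\lambda):=U(\ell^2(\lambda))$.

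Suppose that $U$ preserves directed colimits, and let $f:A\to B$ be arbitrary.
Then $B$ is the directed colimit of its closed subspaces that contain $f(A)$ and have the same dimension as $A$.
We have just seen that $U$ inverts the transition maps of this diagram, so it inverts the maps to the colimit, and in particular $f$.
Lemma~\ref{lem:zigzag}(ii) gives (ii).
\end{proof}

\begin{example}
\label{ex:compact}
Theorem~\ref{thm:main} does not reduce to Theorem~\ref{thm:ct} by composing with functors to $\Set$.
The category of compact Hausdorff abelian groups is additive, but every set-valued functor $V$ on it that preserves sequential colimits is essentially constant.
To see this, consider $G\to G^\N\to G^\N\to\dotsb$, where the first map is the diagonal and the others delete the first coordinate.
By Pontryagin duality, the colimit is $0$.
Each composite $G\to G^\N$ is the diagonal, a split monomorphism, so $VG\to V0$ is injective.
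It is also split surjective.
\end{example}

\begin{example}
\label{ex:sharp}
The inclusion of $\Hilbr$ into the category $\Ban$ of Banach spaces and linear contractions is faithful and preserves directed colimits.
In $\Ban$, the product $A\times-$ (with the maximum norm) preserves directed colimits.
So stability under products cannot replace stability under pullbacks in Definition~\ref{def:admissible}(a).

Next, send a Hilbert space to the set of $1$-Lipschitz functions from it to $[0,1]$, a commutative monoid under pointwise maximum.
Such functions separate points and extend uniquely from dense subspaces.
We thus get a faithful directed-colimit-preserving functor into the opposite of the category of commutative monoids.
That category has finite biproducts, so each of its objects is a commutative monoid object.
Hence commutative monoids cannot replace groups in Definition~\ref{def:admissible}(b).
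\end{example}

\section{Other categories}
\label{sec:other}

In this section $\C$ is admissible.
We use Theorem~\ref{thm:separable} in the following form.

\begin{lemma}
\label{lem:use}
If $V:\Hsep\to\C$ preserves the standard colimit, then $Vu\simeq\id$ for every embedding $u:\ell^2\to\ell^2$.
If $V$ is lifted to a coslice $\C_{S/}$, then this holds in $\C_{S/}$.
\end{lemma}
\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:separable}.
The forgetful functor $\C_{S/}\to\C$ reflects equivalences, so by Lemma~\ref{lem:zigzag}(ii) the lift is also essentially constant on the infinite-dimensional spaces.
\end{proof}

\subsection{Linear contractions and $C^*$-algebras}

For Hilbert spaces and $\C=\Set$, the following is in \cite[\S4.1]{CT}.

\begin{corollary}
Let $U$ be a functor to $\C$ from the category of Hilbert spaces, or of Banach spaces, with all linear contractions.
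If $U$ preserves sequential colimits, then it is essentially constant.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:use} to $E\mapsto U(E\otimes A)$, using the Hilbert or the injective tensor product.
It shows that $U$ takes the maps $e_0\otimes-,\,e_1\otimes-:A\to\ell^2\otimes A$ to homotopic morphisms.
Composing with the contraction $v\otimes a\mapsto\langle v,e_0\rangle a$, we see that $U$ takes the zero endomorphism of $A$ to a morphism homotopic to the identity.
So the natural map $U0\to UA$ is an equivalence.
\end{proof}

\begin{corollary}
\label{cor:cstar}
Let $U$ be a functor to $\C$ from $C^*$-algebras and $*$-homomorphisms, or from the unital or commutative variants of this category.
If $U$ preserves sequential colimits, then it takes homotopic $*$-homomorphisms to homotopic morphisms.
\end{corollary}
\begin{proof}
It suffices to treat the evaluations $\mathrm{ev}_0,\mathrm{ev}_1:C([0,1],A)\to A$.
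Let $B_E$ be the dual unit ball of a Hilbert space $E$, with the weak${}^*$ topology.
The functor $E\mapsto C(B_E,A)$ preserves the standard colimit, by the Stone--Weierstrass theorem.
Define $j_i:C([0,1],A)\to C(B_{\ell^2},A)$ by $j_i(a)(\xi):=a(|\xi(e_i)|)$.
Lemma~\ref{lem:use}, applied to the unitary exchanging $e_0$ and $e_1$, gives $Uj_0\simeq Uj_1$.
Composing $j_i$ with evaluation at $\xi=\langle-,e_1\rangle$ gives $\mathrm{ev}_i$ for $i=0,1$.
\end{proof}

\subsection{Metric spaces and Banach spaces}

Let $\K$ be either $\Ban$ or the category $\Met$ of complete metric spaces of diameter $\le1$ and $1$-Lipschitz maps.
We call its morphisms contractions, and metrize its hom-sets by the operator norm or the supremum distance.
Let $\K_r\subseteq\K$ be the subcategory of isometric embeddings.

\begin{example}
\label{ex:literal}
Send a Banach space to $\emptyset$ if it satisfies the parallelogram law, and to a singleton otherwise.
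The law passes to subspaces and to completed directed unions, so this defines a directed-colimit-preserving functor $\Ban_r\to\Set$.
It takes both values on infinite-dimensional spaces.
The ultrametric inequality similarly gives a functor $\Met_r\to\Set$ that is not essentially constant on the non-locally compact spaces.
\end{example}

A Banach space $G$ is a \defn{Gurari\u{\i} space} if, for all finite-dimensional $E\subseteq F$ and $\varepsilon>0$, every embedding $E\to G$ extends to a linear map $F\to G$ that changes norms by a factor of at most $1+\varepsilon$ in either direction.
An object $G\in\Met$ is a \defn{Urysohn space} if, for all finite $E\subseteq F$ in $\Met$, every embedding $E\to G$ extends to an embedding of $F$.
In both cases we call $G$ \defn{generic}; we do not require separability.
We use the following standard facts.
See \cite{Lus} and \cite[\S\S1--3]{GK} for Banach spaces, and \cite{Mel,Usv} for metric spaces.
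\begin{enumerate}
\item[(F1)]
$\K$ is cocomplete, and embeddings are stable under coproducts and pushouts.
Directed colimits of embeddings, in both $\K$ and $\K_r$, are completed unions.
\item[(F2)]
There is exactly one separable generic space up to isomorphism, and every separable object embeds into it.
\item[(F3)]
A sequential colimit in $\K_r$ of separable generic spaces is generic.
Every generic space is the directed union of its separable generic subspaces.
\end{enumerate}

\begin{theorem}
\label{thm:generic}
If $U:\K_r\to\C$ preserves directed colimits, then it is essentially constant on the full subcategory of generic spaces.
\end{theorem}

Fix such a $U$.
We first prove two lemmas saying that parallel embeddings become homotopic in a larger space.
In the first, the larger space does not depend on the embeddings.
In the second, the homotopy fixes a subspace on which they agree.

For a Hilbert space $E$ and $A\in\K$, define $E\boxtimes A\in\K$ as follows.
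In $\Ban$, it is the injective tensor product.
In $\Met$, it is the separated completion of $E\times A$ under the pseudometric
\[
d((v,a),(w,b)):=\min\{1,\ \|v-w\|+d(a,b),\ \|v\|+\|w\|\},
\]
which is the sum metric with $\{0\}\times A$ collapsed, truncated at $1$.
In both cases, $\boxtimes$ is functorial for (linear) contractions, and preserves embeddings, separability, and directed colimits of embeddings in each variable.
An embedding $f:A\to B$ and a vector $v\in E$ of norm $\le1$ give a contraction $v\boxtimes f:A\to E\boxtimes B$, taking $a$ to $v\otimes f(a)$ or to $(v,f(a))$.
It is an embedding if $\|v\|=1$.
For $v=0$ it is independent of $f$, and we denote it by $0$.
Put
\[
DB:=(\ell^2\boxtimes B)\times(\ell^2\boxtimes B),\qquad
\eta_B:=(e_0\boxtimes\id_B,\,e_0\boxtimes\id_B):B\to DB,
\]
with the maximum norm or metric on the product.
Then $D:\K_r\to\K_r$ preserves separability and directed colimits, and $\eta$ is a natural embedding.

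\begin{lemma}
\label{lem:absolute}
For all embeddings $f,g:A\to B$, we have $U(\eta_Bf)\simeq U(\eta_Bg)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:use}, applied to $E\mapsto U(E\boxtimes A)$, gives $U(e_0\boxtimes\id_A)\simeq U(e_1\boxtimes\id_A)$.
Let $p:\ell^2\to\ell^2$ be the orthogonal projection onto $\F e_0$.
For any embeddings $f_1,f_2:A\to B$, the map $(\id\boxtimes f_1,\,p\boxtimes f_2):\ell^2\boxtimes A\to DB$ is an embedding, since its first component is an embedding and its second a contraction.
Composing with it yields
\[
U(e_0\boxtimes f_1,\,e_0\boxtimes f_2)\simeq U(e_1\boxtimes f_1,\,0).
\]
So the homotopy class of the left side is independent of $f_2$, and by symmetry also of $f_1$.
Now compare $f_1=f_2=f$ with $f_1=f_2=g$.
\end{proof}

\begin{lemma}
\label{lem:relative}
Let $f,g:A\to B$ be embeddings of separable objects that agree on a closed subspace $A_0\subseteq A$.
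There is an embedding $r$ of $B$ into a separable generic space such that $U(rf)\simeq U(rg)$ in $\C_{UA_0/}$.
\end{lemma}
\begin{proof}
For a Hilbert space $E$, let $\Phi(E)\in\K$ be the universal object equipped with contractions $\iota_v:A\to\Phi(E)$, for $v\in E$, which all agree on $A_0$ and satisfy $d(\iota_v,\iota_w)\le\|v-w\|$.
To construct it, amalgamate copies of $A$ over $A_0$, take the largest seminorm or pseudometric below the given one that satisfies these inequalities, and pass to the separated completion.
The object $\Phi(E)$ is functorial for contractions of Hilbert spaces, with $\Phi(0)=A$.
Since embeddings of Hilbert spaces have contractive retractions, $\Phi$ preserves embeddings.
Each $\iota_v$ is an embedding, being split by $\Phi(E)\to\Phi(0)$.
The space $\Phi(\ell^2)$ is separable.
Finally, $\Phi$ preserves the standard colimit, since a $1$-Lipschitz map from $\bigcup_n\F^n$ to a hom-set of $\K$ extends uniquely to $\ell^2$.
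Applying Lemma~\ref{lem:use} to $U\Phi$ and $u=-\id$, we get
\[
U\iota_{e_0}\simeq U\iota_{-e_0}\quad\text{in }\C_{UA_0/}.
\]

Let $A':=A\sqcup_{A_0}A$.
We claim that the contraction $(\iota_{e_0},\iota_{-e_0}):A'\to\Phi(\ell^2)$ is an embedding.
Choose an embedding $(j_+,j_-)$ of $A'$ into a convex object of $\K$.
In $\Ban$, take the identity; in $\Met$, embed $A'$ by distance functions into $[0,1]^{A'}$ with the supremum metric.
Put $s(v):=\min\{1,\|v+e_0\|/2\}$.
The contractions $s(v)j_++(1-s(v))j_-$ agree on $A_0$, and they depend on $v$ in a $1$-Lipschitz way because $d(j_+,j_-)\le2$.
So the embedding $(j_+,j_-)$ factors through $(\iota_{e_0},\iota_{-e_0})$ by a contraction, which proves the claim.

If $(f,g):A'\to B$ is an embedding, form its pushout with $A'\to\Phi(\ell^2)$, and embed the result into a separable generic space by (F2).
Both $B$ and $\Phi(\ell^2)$ embed into it by (F1), so this gives the required $r$.
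In general, let $m:A\to B\sqcup_{A_0}A$ be the second coprojection.
The maps $(f,m),(g,m):A'\to B\sqcup_{A_0}A$ are pushouts of $f$ and $g$, hence embeddings.
Apply the special case to these two pairs in succession.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We first construct a separable generic $G$ such that $U\eta_G$ has a left inverse.
We choose separable generic spaces $G_n$ and embeddings $r_n:DG_n\to G_{n+1}$ such that, with $i_n:=r_n\eta_{G_n}$,
\begin{equation}
\label{eq:retract}
U(r_{n+1}\circ Di_n)\simeq U(i_{n+1}\circ r_n)\quad\text{in }\C_{UG_n/}.
\end{equation}
Start with any $G_0$ and $r_0$.
Given $r_n$, the embeddings $Di_n$ and $\eta_{G_{n+1}}r_n$ from $DG_n$ to $DG_{n+1}$ agree on the image of $\eta_{G_n}$, by naturality of $\eta$.
Lemma~\ref{lem:relative} then provides $r_{n+1}$.

Let $G$ be the colimit of the $i_n$, with coprojections $c_n:G_n\to G$.
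It is separable, and generic by (F3).
As $U$ and $D$ preserve directed colimits, the space of left inverses of $U\eta_G$ is the limit of the tower of spaces $\Map_{UG_n/}(UDG_n,UG)$.
By \eqref{eq:retract}, the points $U(c_{n+1}r_n)$ lie in compatible path components of these spaces.
So the limit is nonempty.

Lemma~\ref{lem:absolute} now shows that $Uf\simeq\id$ for every embedding $f:G\to G$.
By (F2), $U$ inverts all embeddings between separable generic spaces.
By (F3) and preservation of directed colimits, it inverts every embedding of a separable generic space into a generic space.
By two-out-of-three, it inverts all embeddings between generic spaces.

It remains to find a functor $\Gamma:\K_r\to\K_r$ with generic values and a natural embedding $A\to\Gamma A$.
Then $UA\to U\Gamma A\leftarrow U\Gamma0$, where $0$ is the initial object, are natural equivalences for generic $A$.
Such a $\Gamma$ comes from the small object argument.
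Let $\Gamma_1A$ be obtained from $A$ by simultaneously attaching a copy of $F$ along every embedding $E\to A$, for every pair $E\subseteq F$ in a set of representatives of the finite-dimensional, respectively finite, pairs.
This is functorial in embeddings.
For $A\subseteq B$, the map $\Gamma_1A\to\Gamma_1B$ is a pushout of $A\to B$ followed by further attachments, so it is an embedding by (F1).
Let $\Gamma$ be the $\omega_1$-fold iterate of $\Gamma_1$, taking colimits at limit stages.
Every finite subset of $\Gamma A$ lies in some countable stage, so $\Gamma A$ is generic.
\end{proof}

\begin{thebibliography}{LRV}

\bibitem[BK]{BK}
A.~K. Bousfield and D.~M. Kan,
\emph{Homotopy limits, completions and localizations},
Lecture Notes in Mathematics 304, Springer, 1972.

\bibitem[CT]{CT}
R.~Chen and I.~Trindade,
\emph{Hilbert spaces admit no finitary discrete imaginaries},
preprint, 2025, arXiv:2509.11321.

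\bibitem[GK]{GK}
J.~Garbuli\'nska and W.~Kubi\'s,
\emph{Remarks on Gurari\u{\i} spaces},
Extracta Math. \textbf{26} (2011); arXiv:1111.5840.

\bibitem[Hen]{Hen}
S.~Henry,
\emph{An abstract elementary class non-axiomatizable in $L_{(\infty,\kappa)}$},
J. Symb. Log. \textbf{84} (2019); arXiv:1812.00652.

\bibitem[Hru]{Hru}
E.~Hrushovski,
\emph{Groupoids, imaginaries and internal covers},
Turkish J. Math. \textbf{36} (2012); arXiv:math/0603413.

\bibitem[LRV]{LRV}
M.~Lieberman, J.~Rosick\'y and S.~Vasey,
\emph{Hilbert spaces and $C^*$-algebras are not finitely concrete},
J. Pure Appl. Algebra \textbf{227} (2023); arXiv:1908.10200.

\bibitem[Lur]{Lur}
J.~Lurie,
\emph{Higher topos theory},
Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Lus]{Lus}
W.~Lusky,
\emph{The Gurarij spaces are unique},
Arch. Math. (Basel) \textbf{27} (1976).

\bibitem[Mel]{Mel}
J.~Melleray,
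\emph{Some geometric and dynamical properties of the Urysohn space},
Topology Appl. \textbf{155} (2008).

\bibitem[Usv]{Usv}
A.~Usvyatsov,
\emph{Generic separable metric structures},
Topology Appl. \textbf{155} (2008).

\end{thebibliography}

\end{document}
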